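\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\hLi}{\widehat{\operatorname{Li}}}
\newcommand{\hlog}{\mathop{\widehat{\log}}\nolimits}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Polylogarithm Relations in q-Commuting Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The five-term dilogarithm relation remains true, as a sum, for q-commuting variables: if \(yx=qxy\), then
\begin{multline*}
 \mathcal L_q(x)+\mathcal L_q(y)=\mathcal L_q\left((1-x)^{-1}y\right)\\
 +\mathcal L_q\left(-x(1-x-y)^{-1}y\right)+\mathcal L_q\left(x(1-y)^{-1}\right),
\end{multline*}
where \(\mathcal L_q\) is an explicit deformation of the Rogers function. More generally, a functional equation of the polylogarithms \(\Li_k\), in any weight and any number of variables, has an exact noncommutative analog whenever each argument is a rational function of a mutated monomial. The classical equation is its termwise limit. Volkov's five-factor relation and the cluster identities of Kashaev and Nakanishi are relations of this kind in weight one. In weights three and four we obtain q-analogs of the Spence--Kummer equation, the forty-term trilogarithm equation and Kummer's tetralogarithm equation.
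\end{abstract}
\maketitle

\section{Five-factor Relation}
Let \(yx=qxy\), and let \(\ell(z)=\prod_{j\geq0}(1-q^jz)^{-1}\) be the q-exponential function. From the pentagon identity \(\ell(y)\ell(x)=\ell(x)\ell(-xy)\ell(y)\) of \cite{fv,fk}, Volkov \cite{v} derived the equivalent relation
\begin{gather*}
 \ell(x)\ell(y)=\ell(A)\ell(U)\ell(B),\\
 A=(1-x)^{-1}y,\qquad U=-x(1-x-y)^{-1}y,\qquad B=x(1-y)^{-1}.
\end{gather*}
Its arguments are those of the classical five-term relation. They arise from \(y\), \(-xy\) and \(x\) on conjugation by \(\ell(x)\), \(\ell(y)^{-1}\ell(x)\) and \(\ell(y)^{-1}\).

We shall admit all arguments that arise in this way. Fix an integer skew-symmetric form on \(\Z^r\), possibly degenerate, and consider the quantum torus over \(\C(q^{1/2})\) with
\[
 X^\gamma X^\delta=q^{-\langle\gamma,\delta\rangle/2}X^{\gamma+\delta}.
\]
A \emph{basic monomial} is an element \(cq^{1/2}X^\gamma\) with \(c\in\C^*\) and \(\gamma\in\Z_{\geq0}^r\) primitive. An \emph{admissible argument} is a power series \(Z=GMG^{-1}\), where \(M\) is a basic monomial and \(G\) is a finite product of factors \(\ell(M')^{\pm1}\) with \(M'\) basic. Such a \(Z\) is a rational expression, and at \(q=1\) it becomes a rational function \(z\), its \emph{limit}. For the two variables above, the basic monomials are \(cq^{(m-1)(n-1)/2}x^my^n\) with \(m,n\) coprime, so \(A,U,B\) are admissible. Up to inversion and normalization, so are all quantum \(Y\)-variables of skew-symmetric cluster algebras \cite{fg,k,kn}.

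Kashaev and Nakanishi \cite{kn}, building on \cite{fg,k}, extended Volkov's relation to every period of such an algebra; see \cite{n} for later developments. These identities are products. One gets from them to sums of Rogers dilogarithms by a saddle point argument \cite{fk,kn,f}, and not term by term.

There is a simple reason for this. Let \(G=\prod_s\ell(M_s)^{\epsilon_s}\), and let \(Z_s\) be the conjugate of \(M_s\) by the preceding factors. If \(E\) is the derivation that counts total degree, then
\[
 E(G)G^{-1}=\sum_s\epsilon_s\deg(M_s)\,\ell_1(Z_s),\qquad
 \ell_1(z)=\sum_{n\geq1}\frac{z^n}{1-q^n},
\]
and \(G=1\) exactly when this sum vanishes. For instance, the five-factor relation is equivalent to
\[
 \ell_1(x)+\ell_1(y)=\ell_1(A)+2\ell_1(U)+\ell_1(B),
\]
whose termwise limit is a relation between \emph{logarithms}. In this sense all these identities have weight one, and the relations of higher weight remain to be found.

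\section{q-Polylogarithms}
For \(k\geq1\) put
\[
 \ell_k(z)=\sum_{j\geq0}\frac{(j+\frac12)^{k-1}}{(k-1)!}\,\frac{q^jz}{1-q^jz}.
\]
This is a power series in \(z\) with coefficients rational in \(q\), for example
\[
 \ell_2(z)=\sum_{n\geq1}\frac{1+q^n}{2(1-q^n)^2}z^n,\qquad
 \ell_3(z)=\sum_{n\geq1}\frac{1+6q^n+q^{2n}}{8(1-q^n)^3}z^n,
\]
and \((1-q)^k\ell_k(z)\) tends to \(\Li_k(z)=\sum z^n/n^k\) as \(q\to1\). For a polynomial \(P\), let \(P^\sym\) be obtained by averaging each monomial over all orderings of its factors.

\begin{theorem}\label{one}
Let \(Z_1,\dots,Z_N\) be admissible arguments with limits \(z_1,\dots,z_N\). Let \(n_i\in\C\), and let \(P\) be a homogeneous complex polynomial of degree \(k\geq1\). Then
\begin{equation}\label{cl}
 \sum_in_i\Li_k(z_i)=P\bigl(\Li_1(z_1),\dots,\Li_1(z_N)\bigr)
\end{equation}
holds if and only if
\[
 \sum_in_i\,\ell_k(Z_i)=P^\sym\bigl(\ell_1(Z_1),\dots,\ell_1(Z_N)\bigr).
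\]
\end{theorem}

The shape of \eqref{cl} is no restriction. Write \(\omega(f)=df/f\). The usual criterion \cite{z} for a functional equation of \(\Li_k\), \(k\geq2\), is
\begin{equation}\label{crit}
 \sum_in_i\bigl(\omega(1-z_i)\wedge\omega(z_i)\bigr)\otimes\omega(z_i)^{\otimes(k-2)}=0.
\end{equation}
It says that \(\sum n_i\,\omega(1-z_i)\otimes\omega(z_i)^{\otimes(k-1)}\) is totally symmetric. This tensor is then a symmetric tensor in the forms \(\omega(1-z_i)\) alone, and iterated integration from the origin gives \eqref{cl}.

Theorem~\ref{two} in Section~5 goes further and lets each argument be any rational function of an admissible one. This is needed for the equations of Spence and Kummer.

Deformations of polylogarithms are of course familiar; see Goncharov \cite{g}, whose difference, distribution and shuffle relations concern commuting arguments. I know of no earlier noncommutative relations like the above for \(k\geq2\).

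The proof is a Liouville argument. We expand the difference of the two sides in powers of \(\log q\) and show that each coefficient is single-valued, has no poles and grows at most logarithmically. The main work is to exclude the poles.

\section{Mutations}
Put \(q=e^{-\hbar}\). Let \(T=(\C^*)^r\) have coordinates \(t_i\), and let \(K=\C(T)\) and \(\partial_i=t_i\partial/\partial t_i\). We identify \(X^\gamma\) with \(t^\gamma\), using the Moyal product \(*\) given by the operator \(\exp\bigl(\frac\hbar2\sum\langle e_i,e_j\rangle\partial_i\otimes\partial_j\bigr)\). This product makes sense for power series in \(\hbar\) whose coefficients are analytic germs, and on functions of a single \(t^\gamma\) it is the ordinary product. In Sections 3--5, juxtaposition of functions means the ordinary product, \(P^\sym\) is formed with \(*\), and a bar means reduction modulo \(\hbar\).

A \emph{monomial} will now be any \(w=ct^\gamma\) with \(c\in\C^*\) and \(\gamma\in\Z^r\) primitive. The \emph{mutation} \(\mu_w\) is conjugation by \(\ell(q^{1/2}w)\), as in \cite{fg}. With \(n=\langle\gamma,\delta\rangle\),
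\[
 \mu_w(t^\delta)=\begin{cases}t^\delta/p_n(w),&n\geq0,\\t^\delta p_{-n}(w),&n\leq0,\end{cases}
 \qquad p_n(w)=\prod_{j=1}^n\bigl(1-q^{j-(n+1)/2}w\bigr).
\]
In both cases the logarithm of the factor multiplying \(t^\delta\) is
\[
 \sum_{m\geq1}\frac{w^m}m\,\frac{\sinh(mn\hbar/2)}{\sinh(m\hbar/2)}
 =n\Li_1(w)+\sum_{j\geq1}\hbar^{2j}\pi_j(n)\Li_{1-2j}(w),
\]
with odd polynomials \(\pi_j\). Hence, if \(\partial_\gamma t^\delta=\langle\gamma,\delta\rangle t^\delta\),
\begin{equation}\label{op}
 \mu_w=\bar\mu_w\circ\exp\sum_{j\geq1}\hbar^{2j}\Li_{1-2j}(w)\,\pi_j(\partial_\gamma).
\end{equation}
Here the substitution \(\bar\mu_w\) is an automorphism of \(T\setminus\{w=1\}\). The rational function \(\Li_{1-2j}(w)\) has its only pole at \(w=1\), vanishes at \(0\), and is invariant under \(w\mapsto1/w\). We also have
\[
 \mu_w\mu_{1/w}=\mu_{1/w}\mu_w=\tau_w,\qquad \tau_w(t^\delta)=t^\delta(-w)^{-\langle\gamma,\delta\rangle}.
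\]
Any product \(\tau\) of the maps \(\tau_w^{\pm1}\) permutes the monomials, and \(\tau\mu_w\tau^{-1}=\mu_{\tau w}\).

A \emph{chart} is a finite product \(\theta\) of mutations and their inverses. By \eqref{op},
\begin{equation}\label{chart}
 \theta=\bar\theta\circ(1+\hbar D_1+\hbar^2D_2+\ldots),
\end{equation}
where the \(D_j\) are differential operators with rational coefficients that kill constants. So charts act on series of multivalued functions and commute with analytic continuation. They respect \(*\), since this is an identity between bidifferential operators that holds on all \(t^\delta\).

Write \(1/(2\sinh(u/2))=1/u+\sum_{m\text{ odd}}b_mu^m\), and put
\[
 L(w)=\hbar\,\ell_1(q^{1/2}w)=\Li_1(w)+\sum_{m\text{ odd}}b_m\hbar^{m+1}\Li_{-m}(w).
\]
The preceding formulas give
\begin{gather}
 \mu_w(\log t^\delta)=\log t^\delta+\langle\gamma,\delta\rangle L(w),\qquad
 L(1/w)=L(w)+\log(-w),\label{log}\\
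 L(q^{-n/2}w)-L(q^{n/2}w)=-\hbar\,wp_n'(w)/p_n(w)\qquad(n\geq0).\label{diff}
\end{gather}

To control growth, extend each injective homomorphism \(\nu:\Z^r\to\mathbb R\) to a valuation of \(K\), taking the minimum over the terms of a Laurent polynomial. Let \(K^b\) be the ring on which all these \(\nu\) are nonnegative, and \(K^0\) the ideal on which they are all positive. Both are stable under the \(\partial_i\). They are also stable under \(\bar\mu_w^{\pm1}\), because \(\nu\circ\bar\mu_w^{\pm1}\) equals \(\nu\) if \(\nu(w)>0\) and \(\nu\circ\tau_w^{\pm1}\) if \(\nu(w)<0\). The ring \(K^b\) contains \(\partial_i\log f\) for \(f\in K^*\), and every rational function of \(w\) that is finite at \(0\) and \(\infty\). The only Laurent polynomial in \(K^0\) is zero.

Let \(\mathcal B\) be the \(K^b\)-algebra generated by the branches of all \(\log f\) and \(\Li_m(f)\), with \(f\in K\) nonconstant and \(m\geq1\). It is stable under the \(\partial_i\), so \(\mathcal B[[\hbar]]\) is stable under \(*\) and under charts. Moreover,
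\begin{equation}\label{liou}
 \text{an element of \(\mathcal B\) that is holomorphic on \(T\) is constant.}
\end{equation}
Indeed, fix generic values of all variables but \(t_i\). Letting \(\nu\) tend to \(\pm e_i^*\) shows that elements of \(K^b\) stay bounded as \(t_i\to0,\infty\). So our function grows at most like a power of \(|\log|t_i||\), and cannot depend on \(t_i\).

\section{Quantum Logarithms}
A \emph{logarithm} will mean a series \(u=\bar u+\sum_{j\geq1}\hbar^ju_j\), where \(\bar u=\sum n_i\log f_i\) with \(n_i\in\C\), \(f_i\in K^*\), and all \(u_j\in K^0\). Examples are \(\log w\) and \(L(w)\), and by \eqref{op} charts take logarithms to logarithms. The \emph{residue} of \(u\) at a discrete valuation \(v\) of \(K\) is \(\sum n_iv(f_i)\).

A series is \emph{regular along} a prime divisor \(D\subset T\) if each coefficient is holomorphic at generic points of \(D\). We shall show that, for the logarithms we need, regularity is decided by the residue alone. To do so we follow a divisor through a chain of mutations, as in the geometric treatment of the Laurent phenomenon by Gross, Hacking and Keel \cite{ghk}.

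A \emph{view} of a valuation \(v\) is a pair \((\theta,D)\) such that \(v=v_D\circ\bar\theta^{-1}\), where \(v_D\) is the order along \(D\). A logarithm or an element of \(K[[\hbar]]\) is regular in this view if its image under \(\theta^{-1}\) is regular along \(D\). Two views of \(v\) are \emph{equivalent} if they have the same regular elements.

When \(D=\{w=1\}\), we call the view \emph{binomial} and write it \([\theta,w]\). It carries the logarithm \(\psi=\theta L(w)\), of residue \(-1\). We write \(\approx\) between binomial views if they are equivalent and their \(\psi\)'s differ by a regular logarithm. By \eqref{log},
\begin{equation}\label{triv}
 [\theta\tau,\tau^{-1}w]\approx[\theta,w]\approx[\theta,1/w],\qquad
 [\theta\mu_w^n,w]\approx[\theta\mu_{1/w}^{-n},1/w].
\end{equation}

\begin{lemma}\label{step}
Let \(w,w'\) be monomials, \(\epsilon=\pm1\) and \(n\geq0\). Suppose that \(n\geq1\) or \(w'=w^{\pm1}\). Then there are a monomial \(w''\) and an integer \(n''\geq\max(n-1,0)\) such that
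\[
 [\theta\mu_w^n,w]\approx[\theta\mu_{w'}^\epsilon\mu_{w''}^{n''},w''].
\]
\end{lemma}

\begin{proof}
For \(w'=w^{\pm1}\) this follows from \eqref{triv}. Otherwise we take \(n''=n\). Write \(w=ct^\gamma\), \(w'=c't^\delta\), \(e=\langle\gamma,\delta\rangle\) and \(D=\{w=1\}\).

If \(e=0\), then \(\mu_{w'}\) commutes with \(\mu_w\) and fixes \(w\) and \(L(w)\). It preserves regularity along \(D\neq\{w'=1\}\), so \(w''=w\) will do.

If \(e<0\), put \(\tau=\tau_{w'}^\epsilon\) and \(w''=\tau^{-1}w\). Then \(\mu_{w'}^\epsilon\mu_{w''}^n=\mu_{1/w'}^{-\epsilon}\mu_w^n\tau\), and \eqref{triv} reduces this case to the next one.

If \(e>0\), take \(w''=w\) and consider \(\kappa=\mu_w^{-n}\mu_{w'}^\epsilon\mu_w^n\). It suffices to show that \(\bar\kappa\) preserves \(v_D\), and that all \(\kappa(t^\alpha)\) and \(\kappa L(w)-L(w)\) are regular along \(D\). For then the operators \(D_j\) of \(\kappa\) in \eqref{chart} have coefficients regular along \(D\), so \(\kappa^{\pm1}\) preserve regularity.

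Grade by \(\deg t^\alpha=\langle\gamma,\alpha\rangle\), and expand rational functions as series \(\sum_{d\geq d_0}f_d\) with \(f_d\in K\) homogeneous of degree \(d\). Let \(R\) be the ring of all such series in which every \(f_d\) is regular along \(D\). Since \(w\) has degree zero, \(R/(1-w)R\) is the analogous ring of series on \(D\), which is a domain. So the \((1-w)\)-adic order is a valuation on \(R\). It agrees with \(v_D\) on Laurent polynomials, hence on \(K\cap R\). In particular, elements of \(K\cap R\) are regular along \(D\).

Now \(\kappa=\exp(\epsilon\Delta)\), where
\[
 \Delta f=\sum_{m\geq1}\frac{W_m*f-f*W_m}{2m\sinh(m\hbar/2)},\qquad
 W_m=\mu_w^{-n}(w'^m)=w'^mp_{me}(w)^n.
\]
This holds on the \(t^\alpha\) by the definition of \(\mu_{w'}\). It then holds on rational series and logarithms too, since in each order of \(\hbar\) both sides are series of differential operators that converge with respect to the degree.

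The operator \(\Delta\) raises degrees and preserves \(R[[\hbar]]\). By \eqref{diff} with \(me\) in place of \(n\), and because \(W_m\) is divisible by \(p_{me}(w)\), we also have \(\Delta L(w)\in R[[\hbar]]\). Hence \(\kappa(t^\alpha)\) and \(\kappa L(w)-L(w)\) lie in \(R[[\hbar]]\). Finally, \(\bar\Delta\) is a derivation with \(\bar\Delta w\in(1-w)R\). So the automorphism \(\bar\kappa\) of \(R\) preserves the \((1-w)\)-adic order, and therefore \(v_D\). In particular \(\kappa L(w)-L(w)\) has residue zero, and all three assertions follow.
\end{proof}

Fix a finite chain of charts \(\theta_0=1\), \(\theta_{s+1}=\theta_s\mu_{w_s}^{\pm1}\). Let \(V\) be the complex span of \(1\) and of all \(\theta_s\log w\) and \(\theta_sL(w)\), where \(w\) runs over all monomials.

\begin{lemma}\label{logs}
Let \(D\subset T\) be a prime divisor.
\begin{enumerate}
\item[(a)] If \(\bar\theta_sw\) has no pole along \(D\), then \(\theta_sw\) is regular along \(D\).
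\item[(b)] If \(u\in V\) has residue zero along \(D\), then \(u\) is regular along \(D\).
\item[(c)] If \(u\in V\) and \(\bar u=0\), then \(u=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Say that \(v\) is \emph{visible at time} \(s\) if it has a view \((\theta_s,D)\), and \emph{binomial at time} \(s\) if it has a view \([\theta_s\mu_w^n,w]\) with \(n\geq0\). We consider only valuations that are one or the other at some time.

\emph{Step 1.} In the view \([\theta_s\mu_w^n,w]\), with \(w=ct^\gamma\), we have \(v(\bar\theta_st^\delta)=n\langle\gamma,\delta\rangle\), and \(w^{\pm1}\) are the only monomials \(w'\) with \(v(1-\bar\theta_sw')>0\). If \(n\langle\gamma,\cdot\rangle\neq0\), it follows that \(v\) determines \(n\) and \(w\), and is not visible. Otherwise \(\mu_w^n=1\), and the view is \([\theta_s,w]\) with \(w\) determined up to inversion. So at a given time all these views are equivalent, and \(\psi\) is well defined modulo regular logarithms. Denote it by \(\psi_s(v)\).

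Now pass from time \(s\) to \(s+1\), or back. A visible \(v\) whose divisor is not \(\{w_s=1\}\) stays visible, with an equivalent view, by \eqref{op}. In every other case Lemma~\ref{step} applies. Thus \(v\) is visible or binomial at every time, and regularity at \(v\) does not depend on the time.

\emph{Step 2.} Let \(w'=c't^\delta\) be a monomial. If \(v\) is not binomial at time \(s\), then \(\theta_sw'\), \(\theta_s\log w'\) and \(\theta_sL(w')\) are regular at \(v\). Suppose instead that \(v\) has the view \([\theta_s\mu_w^n,w]\), and put \(e=\langle\gamma,\delta\rangle\), so that \(v(\bar\theta_sw')=ne\).

If \(ne=0\), then \(\mu_w^{-n}\) fixes \(w'\) and \(L(w')\), and the latter is regular along \(\{w=1\}\) unless \(w'=w^{\pm1}\). If \(ne>0\), then in the notation of the preceding proof
\[
 \mu_w^{-n}w'=W_1,\qquad \mu_w^{-n}L(w')=\sum_{m\geq1}\frac{\hbar W_m}{2\sinh(m\hbar/2)}
\]
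lie in \(R[[\hbar]]\) and are regular. Taking \(v=v_D\), which is visible at time \(0\), we get (a). The logarithm \(\log w'\), and \(L(w')\) for \(ne<0\), are dealt with by \eqref{log}. In all cases we find:
\begin{quote}
\((\star)\) Each of \(\theta_s\log w'\) and \(\theta_sL(w')\) is regular at \(v\), after subtracting a multiple of \(\psi_s(v)\) if \(v\) is binomial at time \(s\).
\end{quote}

\emph{Step 3.} We claim that if \(v\) is binomial at times \(a<b\), then \(\psi_a(v)-\psi_b(v)\) is regular at \(v\). We use induction on \(b-a\), for all \(v\) at once. If Lemma~\ref{step} applies to \(v\) at some step \(s\to s+1\) with \(a\leq s<b\), the claim follows from that lemma and the induction hypothesis. Otherwise \(v\) is visible at all times from \(a\) to \(b\), and its divisor is never the one being mutated.

In that case we construct logarithms \(u^a,\dots,u^b\) such that \(u^s-\psi_a(v)\) is regular at \(v\), and \(u^s\) is regular at every other valuation visible at time \(s\). Start with \(u^a=\psi_a(v)\). At time \(s+1\) the only new valuation to consider is the one with view \([\theta_{s+1},w_s]\). Call it \(v'\); it differs from \(v\). The logarithm \(\theta_sL(w_s)=\theta_{s+1}L(w_s)\) has residue \(-1\) at \(v'\) and is regular at the other valuations visible at time \(s+1\). Add a multiple of it to \(u^s\) to make the residue at \(v'\) zero, and call the result \(u^{s+1}\). This is a combination of the logarithms in \((\star)\) for times between \(a\) and \(s\). By \((\star)\) and the induction hypothesis for \(v'\), it is regular at \(v'\).

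Let \([\theta_b,w]\), with \(w=ct^\gamma\), be the view of \(v\) at time \(b\). The logarithm \(\theta_b^{-1}u^b-L(w)\) has no residues in \(T\). Subtracting a constant and a combination of the \(\log t_i\), we get a logarithm \(u\) with \(\bar u=0\), regular away from \(\{w=1\}\). It remains to prove that \(u\) is regular along \(\{w=1\}\) too.

Each coefficient of \(u\) has the form \(u_j=g/(1-w)^m\) with \(g\) a Laurent polynomial. If \(g\) contained a term \(t^\alpha\) with \(\alpha\notin\Z\gamma\), we could choose \(\nu\) with \(\nu(\alpha)<-m|\nu(\gamma)|\), contradicting \(u_j\in K^0\). So the \(u_j\) are functions of \(w\), and \(\mu_wu=u\).

Now let \(v''\) have the view \([\theta_b\mu_w^n,w]\) with \(n>b-a\). Lemma~\ref{step} applies to \(v''\) at every step back to time \(a\), so the \(\psi_s(v'')\), \(a\leq s\leq b\), agree modulo regular logarithms. By \((\star)\) the logarithm \(\theta_bu\), which has no residues, is regular at \(v''\). This means that \(\mu_w^{-n}u=u\) is regular along \(\{w=1\}\), and the claim is proved.

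The claim and \((\star)\) give (b). Under the hypothesis of (c), part (b) shows that each \(u_j\) is a Laurent polynomial in \(K^0\), hence zero.
\end{proof}

We record three consequences. In (B) and (C), \(\Pi\) is a complex polynomial in elements of \(V\), and \(\bar\Pi\) is its classical value.
\begin{enumerate}
\item[(A)] Let \(z=\bar\theta_sw\). If \(h\) is holomorphic at the value in \(\mathbb P^1\) that \(z\) takes at a generic point of \(D\), then \(\theta_s(h(w))\) is regular there.
\item[(B)] If \(\bar\Pi=0\), then \(\Pi^\sym=0\).
\item[(C)] If \(\bar\Pi\) is holomorphic at a generic point of \(D\), then \(\Pi^\sym\) is regular there.
\end{enumerate}

For (A) we may assume that \(z\) has no pole along \(D\), replacing \(w\) by \(1/w\) if necessary. By \eqref{chart}, the coefficient of \(\hbar^j\) in \(\theta_s(h(w))\) is a finite sum \(\sum_ir_{ij}h^{(i)}(z)\), with \(r_{ij}\in K\) independent of \(h\). For \(h=1,w,w^2,\ldots\) it is regular by Lemma~\ref{logs}(a). Hence, by induction on \(i\), all \(r_{ij}\) are regular.

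For (B) and (C), note that symmetrization commutes with affine changes of variables. So we may write \(\Pi\) as a polynomial in \(\lambda_0,\dots,\lambda_m\in V\) that are linearly independent modulo constants. By Lemma~\ref{logs}(c), the \(\bar\lambda_i\) are also linearly independent modulo constants. Their periods therefore span \(\C^{m+1}\), so the \(\bar\lambda_i\) are algebraically independent. This gives (B). For (C), arrange that \(\lambda_1,\dots,\lambda_m\) have residue zero along \(D\). If \(\lambda_0\) does not, the monodromy around \(D\) shows that \(\Pi\) does not involve \(\lambda_0\). Now apply Lemma~\ref{logs}(b).

\section{Relations of Every Weight}
We first deform functions of one variable. For a nonconstant rational function \(f=cw^m\prod_i(1-c_iw)^{m_i}\), put
\[
 \hlog f=\log f+\varepsilon_f,\qquad
 \varepsilon_f=-\sum_im_i\bigl(L(c_iw)-\Li_1(c_iw)\bigr).
\]
The coefficients of \(\varepsilon_f\) are rational, vanish at \(0\) and \(\infty\), and have poles only at zeros and poles of \(f\). Next consider
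\[
 F=\sum_{j=0}^{k-1}\frac{\varepsilon_f^j}{j!}\Li_{k-j}(f),
\]
with branches linked by \(d\Li_j(f)=\Li_{j-1}(f)\,d\log f\). Along a loop, \(\Li_k(f)\) changes by \(\pi(\log f)\) for a polynomial \(\pi\) of degree less than \(k\), and \(\Li_{k-j}(f)\) changes by \(\pi^{(j)}(\log f)\). By Taylor's formula, \(F\) changes by \(\pi(\hlog f)\).

Near any point \(w_0\in\mathbb P^1\), any branch has the classical local form
\[
 \Li_{k-j}(f)=\text{holomorphic}+\pi^{(j)}\bigl(\log f,\log(1-f)\bigr),\qquad0\leq j<k,
\]
where \(\pi\) is now a polynomial in two variables, differentiated in the first. Namely:
\begin{itemize}
\item if \(f(w_0)\) is \(0\) or \(\infty\), then \(\pi\) is a polynomial in \(\log f\) of degree at most \(k\);
\item if \(f(w_0)=1\), then \(\pi=-(\log f)^{k-1}\log(1-f)/(k-1)!\), with \(\log f(w_0)=0\);
\item otherwise \(\pi=0\).
\end{itemize}
By Taylor's formula again, the coefficients of \(F-\pi(\hlog f,\hlog(1-f))\) are meromorphic at \(w_0\). Their polar parts do not depend on the branch, and occur only at finitely many points, all in \(\C^*\). Add up these polar parts, normalize the sum by a constant so that it vanishes at \(w=0\), and subtract it from \(F\). Call the result \(\hLi_k(f)\). It reduces to \(\Li_k(f)\) modulo \(\hbar\), lies in \(\mathcal B[[\hbar]]\), and has two properties:
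\begin{enumerate}
\item[(i)] along a loop it changes by a complex polynomial in \(\hlog f\);
\item[(ii)] near any point of \(\mathbb P^1\), each branch is a holomorphic series plus a complex polynomial in \(\hlog f\) and \(\hlog(1-f)\).
\end{enumerate}

For \(f=w\) we recover the functions of Section~2:
\begin{equation}\label{same}
 \hLi_k(w)=\hbar^k\ell_k(q^{1/2}w).
\end{equation}
Indeed, differentiating \(\sum_je^{-(j+1/2)u}=1/u+\sum b_mu^m\) gives
\[
 \hbar^k\ell_k(q^{1/2}w)=\Li_k(w)+(-1)^{k-1}\sum_{m\geq k-1}\binom m{k-1}b_m\hbar^{m+1}\Li_{k-1-m}(w),
\]
where \(m\) is odd. The last sum vanishes at \(0\) and has poles only at \(1\). Since \(\Li_{-m}(w)-m!(-\log w)^{-m-1}\) is holomorphic at \(1\) for all \(m\geq0\), its polar part there is that of \((\log w)^{k-1}(L-\Li_1)/(k-1)!\). This is \eqref{same}.

An admissible argument has the form \(Z=q^{1/2}\theta(w)\) for a chart \(\theta\) and a monomial \(w\). For a series \(g\) of functions of one variable, write \(g[Z]=\theta(g(w))\). This is the value of \(g\) at \(q^{-1/2}Z\).

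\begin{theorem}\label{two}
Let \(Z_1,\dots,Z_N\) be admissible arguments with limits \(z_i\). Let \(f_i\) be nonconstant rational functions of one variable, \(k_i\geq1\), \(n_i\in\C\), and let \(P\) be a complex polynomial. Suppose that, for some local choice of branches,
\[
 \sum_in_i\Li_{k_i}(f_i(z_i))=P\bigl(\log f_1(z_1),\dots,\log f_N(z_N)\bigr).
\]
Then, up to an additive constant in \(\hbar\,\C[[\hbar]]\),
\[
 \sum_in_i\hLi_{k_i}(f_i)[Z_i]=P^\sym\bigl(\hlog f_1[Z_1],\dots,\hlog f_N[Z_N]\bigr).
\]
\end{theorem}

The \(Z_i\) may repeat and some \(n_i\) may vanish. So \(P\) may also involve \(\log(1-f_i(z_i))\) and other logarithms of this kind.

\begin{proof}
Join the charts of all the \(Z_i\) into one chain, by going out to each and coming back. Then \(\hlog f_i[Z_i]\) and \(\hlog(1-f_i)[Z_i]\) lie in \(V\). A chart takes a polynomial in \(\hlog f_i\) and \(\hlog(1-f_i)\) to the symmetrized polynomial in their images, because these commute.

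Let \(S\in\mathcal B[[\hbar]]\) be the difference of the two sides, so that \(\bar S=0\). By (i), continuation along a loop changes \(S\) by some \(\Pi^\sym\), with \(\Pi\) a complex polynomial in elements of \(V\). Since \(\bar S\) stays zero, \(\bar\Pi=0\). By (B), \(S\) is single-valued.

Near a generic point of a prime divisor \(D\subset T\), property (ii) and (A) show that \(S\) is a regular series plus some \(\Pi^\sym\). Since \(\bar S=0\), the function \(\bar\Pi\) is holomorphic there. By (C), \(S\) is regular along \(D\).

Each coefficient of \(S\) is thus holomorphic on \(T\) outside codimension two, hence on all of \(T\). By \eqref{liou} it is constant.
\end{proof}

To deduce Theorem~\ref{one}, use the functions \(f=w\) and \(f=1-w\) together with \eqref{same}. All terms are power series vanishing at \(t=0\), so the constant is zero, and division by \(\hbar^k\) gives the announced relation. The converse follows on multiplying by \(\hbar^k\) and setting \(\hbar=0\).

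\section{Five, Nine, Forty and Twenty Terms}
Abel's relation, combined with Landen's, reads for commuting variables
\[
 \Li_2(A)+\Li_2(U)+\Li_2(B)-\Li_2(x)-\Li_2(y)=\Li_1(x)\Li_1(y)-\tfrac12\Li_1(U)^2.
\]
Hence, by Theorem~\ref{one}, for \(yx=qxy\),
\begin{multline*}
 \ell_2(A)+\ell_2(U)+\ell_2(B)-\ell_2(x)-\ell_2(y)\\
 =\tfrac12\bigl(\ell_1(x)\ell_1(y)+\ell_1(y)\ell_1(x)-\ell_1(U)^2\bigr).
\end{multline*}
The Rogers function used in \cite{v} is \(\mathcal L(z)=-\Li_2(z)-\frac12\log(-z)\log(1-z)\). Put
\[
 \mathcal L_q(z)=-\hbar^2\ell_2(z)+\tfrac\hbar2\log(-q^{-1/2}z)\,\ell_1(z).
\]
Theorem~\ref{two}, applied to the five-term relation for \(\mathcal L\) at negative \(x,y\), gives the identity of series in \(\hbar\)
\[
 \mathcal L_q(x)+\mathcal L_q(y)=\mathcal L_q(A)+\mathcal L_q(U)+\mathcal L_q(B).
\]
There is no constant, because every coefficient of every term tends to zero as \(t\to0\) along a ray. The classical relation is obtained simply by setting \(\hbar=0\).

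In higher weight we rely on Pirio's discovery \cite{p} that the equations of Spence and Kummer are of cluster type. Put
\[
 a=1-x,\qquad b=1-x-y,\qquad d=(1-x)^2-y,
\]
and let \(\alpha\) and \(\beta\) be conjugation by \(\ell(x)\) and \(\ell(y)^{-1}\). Besides \(x,y,A,U,B\), we need the admissible arguments
\[
 \alpha^2y=a^{-2}y,\quad\beta\alpha^2(x^2y)=(xb^{-1})^2y,\quad
 \alpha\beta x=xb^{-1}a,\quad\alpha U=-xd^{-1}y.
\]
Take the Spence--Kummer equation \cite{l} in the variables \(y/a\) and \(a\), and remove \(\Li_3(a)\) by Landen's three-term relation. With \(\widetilde\Li_3(z)=\Li_3(z/(z-1))\), it becomes
\begin{multline*}
 \Li_3(y)+\Li_3(y/a^2)+\Li_3(x^2y/b^2)-2\Li_3(A)-2\Li_3(U)-2\Li_3(xa/b)\\
 +2(\Li_3+\widetilde\Li_3)(x)-2\widetilde\Li_3(B)-2\widetilde\Li_3(-xy/d)=\Li_1(x)^2\Li_1(A).
\end{multline*}
This can also be checked directly with the tensor of Section~2. Define the power series \(\tilde\ell_3\) by \(\hbar^3\tilde\ell_3(q^{1/2}w)=\hLi_3(w/(w-1))\). Theorem~\ref{two} gives the \emph{quantum Spence--Kummer equation}
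\begin{multline*}
 \ell_3(y)+\ell_3(a^{-2}y)+\ell_3\bigl((xb^{-1})^2y\bigr)-2\ell_3(A)-2\ell_3(U)-2\ell_3(xb^{-1}a)\\
 +2(\ell_3+\tilde\ell_3)(x)-2\tilde\ell_3(B)-2\tilde\ell_3(-xd^{-1}y)\\
 =\tfrac13\bigl(\ell_1(x)^2\ell_1(A)+\ell_1(x)\ell_1(A)\ell_1(x)+\ell_1(A)\ell_1(x)^2\bigr).
\end{multline*}
The series \(\tilde\ell_3\) also has coefficients rational in \(q\). It is determined by \(\tilde\ell_3(0)=0\) and
\begin{multline*}
 (1-z)\bigl(\tilde\ell_3(z)-\tilde\ell_3(qz)\bigr)=\frac z{24(1-z)}-\ell_3(z)+\ell_3(qz)\\
 -\tfrac16\bigl(\ell_1(z)^2+\ell_1(z)\ell_1(qz)+\ell_1(qz)^2\bigr).
\end{multline*}
Indeed, the terms linear in \(y\) give this equation with an unknown constant in place of \(1/24\). Near \(w=1\), with \(s=\log w\) and modulo holomorphic series,
\[
 \hLi_3(w)\equiv\tfrac12s^2L,\qquad\hLi_3(w/(w-1))\equiv-\tfrac16(s+L)^3-\zeta(2)(s+L).
\]
Substituting these and using \eqref{diff}, we find from the pole at \(z=1\) that the constant is \(\frac18-\frac1{12}=\frac1{24}\).

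Golden, Goncharov, Spradlin, Vergu and Volovich \cite{ggsvv} found a solution of \eqref{crit} with \(k=3\) and forty terms, whose arguments are the negatives of \(Y\)-variables of type \(D_4\). Inverting an argument does not affect \eqref{crit} when \(k=3\), so all forty may be taken to be limits of admissible arguments. By Theorem~\ref{one}, this equation holds for \(\ell_3\), with its logarithmic terms symmetrized.

Finally, Kummer's equation for \(\Li_4\) \cite[Chapter~7]{l} expresses a linear combination of twenty tetralogarithms through \(\log\xi\) and \(\log\eta\), where \(\xi=1-u\) and \(\eta=1-v\). Its arguments are
\[
 -\frac{u^2v\eta}\xi,\ \ \frac{u^2v}{\xi\eta^2},\ \ uv,\ \ \frac{uv}{\xi\eta},\ \ -\frac{uv}\eta,\ \ u\eta,\ \ \frac u\eta,\ \ -\frac{u\eta}\xi,\ \ -\frac u{\xi\eta},\ \ u,\ \ -\frac u\xi
\]
and their images under \(u\leftrightarrow v\). Put \(u=d/b\) and \(v=ab/d\), so that \(\xi=xa/b\) and \(\eta=-xy/d\). Let \(\rho\) and \(\sigma\) be conjugation by \(\ell(x^2y)\) and \(\ell(-x^3y)\), and let \(\theta=\beta\alpha^3\sigma\). Then \(\xi\), \(\eta\) and the twenty arguments are each a fractional linear function of \(x\) or of one of the following limits:
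\begin{align*}
 \alpha^ny&\to y/a^n\quad(0\leq n\leq3),&\theta(x^2y)&\to x^2y/(bd+x^2y),\\
 \alpha^n\beta x&\to xa^n/(a^n-y)\quad(0\leq n\leq2),&\theta\rho x&\to xd/b^2,\\
 \beta\alpha^n((-x)^ny)&\to(-x/b)^ny\quad(1\leq n\leq3),&\theta\rho^2(-xy)&\to-xyb/d^2,\\
 \alpha^nU&\to-xy/(a^{n+1}-y)\quad(n=1,2),&\theta\rho^3(x^3y^2)&\to x^3y^2/d^3,\\
 \alpha\beta\alpha^2(x^2y)&\to ax^2y/d^2.
\end{align*}
So Theorem~\ref{two} gives a q-analog of Kummer's equation as well, in the same two variables \(x\) and \(y\).

\section{Other Functions}
One might hope that every relation \(\sum g_i(z_i)=0\) between limits of admissible arguments can be deformed, whatever the functions \(g_i\). This is false. The arguments
\[
 Z_1=(2x+x^2)y,\qquad Z_2=(2+2x)y,\qquad Z_3=(2+2x+x^2)y
\]
are admissible, being conjugates of \(2xy\) or \(2y\) by products of factors \(\ell(cx)^{-1}\). Their limits satisfy \(z_3^2=z_1^2+z_2^2\), whereas
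\[
 Z_3^2-Z_1^2-Z_2^2=2(1-q)^2x^2y^2.
\]
The coefficients of \(y^2\) and \(x^4y^2\) show that only a multiple of this combination could vanish. So the three squares are linearly independent. A relation \(\sum g_i(Z_i)=0\) with power series \(g_i\) splits according to the degree in \(y\), and therefore has no quadratic terms, however the \(g_i\) depend on \(q\).

Thus some hypothesis on the functions is necessary. Between the classical polylogarithms, for which the theorems hold in every weight, and arbitrary functions lie the multiple polylogarithms of higher depth. Their singular parts are in general no longer polynomials in logarithms alone, so the proof above does not cover them, and I leave that case open.

\end{document}
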